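\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Gnp}{\mathbb{G}(n,p)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf The asymptotics of saturation numbers of\\ complete bipartite graphs in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation number $\sat(G,F)$ is the least number of edges in a maximal $F$-free subgraph of $G$. We determine $\sat(\Gnp,K_{s,t})$ asymptotically for all $t\ge s\ge2$ and all constant $p$, and also for $p$ as small as a negative power of $n$. With high probability it equals $(1+o(1))c_{s,t}(p)n$, where $c_{s,t}(p)$ is the value of a deterministic optimization problem over weighted $K_{s,t}$-free graphs. For every $p<1$ this constant is strictly larger than the one for the complete host graph, which answers a question left open by Miralaei, Mohammadian, Tayfeh-Rezaie, and Zhukovskii. We show that $c_{s,t}(p)\sim(t-1)p^{1-s}$ as $p\to0$ and that $c_{2,2}(1/2)=1.826\ldots$. We also improve the known upper bound for general bipartite graphs.
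\end{abstract}

\section{Introduction}

Graphs in this paper are simple, and they are finite unless we say otherwise. Given graphs $F$ and $G$, a spanning subgraph $H$ of $G$ is \emph{$F$-saturated in $G$} if $H$ contains no copy of $F$ but $H+e$ contains one for every $e\in E(G)\setminus E(H)$. The least number of edges of such a subgraph is denoted by $\sat(G,F)$, and $\sat(n,F)$ stands for $\sat(K_n,F)$. The subject goes back to Zykov \cite{zyk} and to Erd\H{o}s, Hajnal, and Moon \cite{EHM}. For the complete bipartite graph $K_{s,t}$ with $t\ge s$, Bohman, Fonoberova, and Pikhurko \cite{BFP} showed that
\begin{equation}\label{eq:complete}
\sat(n,K_{s,t})=\left(\frac{2s+t-3}{2}+o(1)\right)n.
\end{equation}
The error term is now known to be $O(1)$ by work of Mohammadian, Poursoltani, and Tayfeh-Rezaie \cite{MPT}.

We write $\Gnp$ for the binomial random graph, and we say that an event holds \textsl{whp} if its probability tends to $1$ as $n\to\infty$. Kor\'andi and Sudakov \cite{KS} were the first to take $\Gnp$ as the host graph. For constant $p\in(0,1)$ and $r\ge3$, they found that \textsl{whp} $\sat(\Gnp,K_r)=(1+o(1))n\log_{1/(1-p)}n$. The asymptotics is also known for stars \cite{DZ,MT} and for cycles of length at least five \cite{DSZ}. Diskin, Hoshen, and Zhukovskii \cite{DHZ} proved that \textsl{whp} $\sat(\Gnp,F)=O(n)$ whenever $F$ is bipartite.

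For $t\ge s\ge2$ and constant $p$, Miralaei, Mohammadian, Tayfeh-Rezaie, and Zhukovskii \cite{MMTZ} proved that \textsl{whp}
\begin{equation}\label{eq:old}
\max\left\{\frac{2s+t-3}{2},\frac{t-s}{4p^{s-1}}+\frac{s-1}{2}\right\}-o(1)\le\frac{\sat(\Gnp,K_{s,t})}{n}\le\frac{t-1}{p^{s-1}}-\frac{t-2s+1}{2}+o(1).
\end{equation}
They left open whether \eqref{eq:complete} remains true in $\Gnp$ when $s=t$ or when $p$ is close to $1$. For $C_4=K_{2,2}$ and $p=1/2$, Demidovich, Skorkin, and Zhukovskii \cite{DSZ} had placed the ratio in \eqref{eq:old} between $3/2$ and $27/14$. To our knowledge, this ratio was not known to converge for any $t\ge s\ge2$ and $p\in(0,1)$.

In this paper we find its limit in all cases. The limit is described in terms of the following objects. A \emph{$p$-template} $T$ consists of a finite or countable $K_{s,t}$-free graph $\Gamma$, a finite or infinite sequence $A_1,A_2,\ldots$ of distinct $(s-1)$-subsets of $V(\Gamma)$, and nonnegative weights $x_1,x_2,\ldots$ such that
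\begin{equation}\label{eq:hall}
\sum_{i\in J}x_i\le\pi_p(J)\qquad\text{for every finite set $J$ of indices.}
\end{equation}
Here $\pi_p(J)$ is the probability that a random set, containing each vertex independently with probability $p$, contains $A_i$ for some $i\in J$. The \emph{deficiency} of $T$ is $\eta(T)=1-\sum_ix_i\ge0$, and $T$ is \emph{full} if $\eta(T)=0$. With $N_\Gamma(A)$ denoting the set of common neighbors of $A$, the \emph{cost} of $T$ is
\[
\Phi(T)=\sum_{i<j}\min\{d_{ij}x_i,\,d_{ji}x_j\},\qquad\text{where}\quad d_{ij}=t-1-|A_i\cap N_\Gamma(A_j)|.
\]
Let $\varphi(p)$ be the infimum of the costs of full $p$-templates, and put
\[
c_{s,t}(p)=\frac{2s+t-3}{2}+\varphi(p).
\]

\begin{theorem}\label{th:main}
Let $t\ge s\ge2$ be fixed and let $p=p(n)$ satisfy $n^{-1/(300t^3)}\le p\le1$. Then \textsl{whp}
\[
\sat\big(\Gnp,K_{s,t}\big)=\big(1+o(1)\big)c_{s,t}(p)\,n.
\]
\end{theorem}

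The formula reflects the structure of sparse saturated subgraphs. Almost every vertex of such a subgraph is joined to one of a few $(s-1)$-sets $A_i$, and $x_i$ is the proportion of vertices joined to $A_i$. The graph spanned by these sets then dictates the number of edges between any two classes. Our second result evaluates the constant.

\begin{theorem}\label{th:const}
Let $t\ge s\ge2$, $b=1-p^{s-1}$, and $k=1+\lceil t/(s-1)\rceil$. The function $c_{s,t}$ is continuous on $(0,1]$ and has the following properties.
\begin{itemize}
\item[\rm(i)] For every $p\in(0,1)$, there is $\theta$ with $1\le\theta\le k(s-1)$ such that
\[
c_{s,t}(p)=\frac{2s+t-3}{2}+(t-s)\left(\frac1{p^{s-1}}-1\right)+\theta\,\frac{b^k}{1-b^k}.
\]
\item[\rm(ii)] As $p\to0$, we have $c_{s,t}(p)=(1+o(1))(t-1)p^{1-s}$.
\item[\rm(iii)] As $p\to0$, we have $c_{2,t}(p)=(t-1)p^{-1}-\Theta(p^{-1/2})$.
\item[\rm(iv)] $1.8261<c_{2,2}(1/2)<1.8269$.
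\end{itemize}
\end{theorem}

The two bounds in (i) are strictly better than those in \eqref{eq:old} for all $s$, $t$, and $p$. Their difference tends to zero exponentially fast as $t\to\infty$ with $s$ and $p$ fixed. They also settle the question from \cite{MMTZ}: for all $t\ge s\ge2$ and every constant $p<1$, the ratio $\sat(\Gnp,K_{s,t})/\sat(n,K_{s,t})$ converges in probability to a constant larger than $1$. We do not have a closed form for $c_{s,t}(p)$. The proofs of (iii) and (iv) show that its value is tied to the Tur\'an problem for complete bipartite graphs. It can, however, be approximated to any prescribed accuracy by solving finitely many linear programs; see Remark \ref{rem:compute}.

The same ideas give bounds for other bipartite graphs.

\begin{theorem}\label{th:general}
Let $F$ be a bipartite graph without isolated vertices. Denote the bipartitions of its components by $\{P_i,Q_i\}$, where $|P_i|\le|Q_i|$, and suppose that $a=\max_i|P_i|\ge2$.
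\begin{itemize}
\item[\rm(i)] Let $u$ be a vertex in a part $P_i$ of size $a$, let $d$ be its degree, and let $r$ be the number of vertices at distance two from $u$. For every constant $p\in(0,1)$, \textsl{whp}
\[
\sat\big(\Gnp,F\big)\le\left(\frac{d-1}{p^{r}}-\frac{d-1}{2}+r+(a-1-r)p+o(1)\right)n.
\]
\item[\rm(ii)] Suppose that every edge of $F$ lies in a copy of $K_{s,s}$, where $s\ge2$. Then there is $\gamma=\gamma(F)>0$ such that, for every constant $p\in(0,1)$, \textsl{whp} $\sat(\Gnp,F)\ge\gamma p^{1-s}n$.
\end{itemize}
\end{theorem}

We always have $r\le a-1$, and replacing $r$ by $a-1$ in (i) gives the general upper bound of \cite[Theorem 1.1]{MMTZ}. Unlike $a-1$, the exponent $r$ is bounded in terms of the maximum degree of $F$. The exponents in (i) and (ii) need not agree. They do agree, for instance, when $F$ consists of two copies of $K_{s,t}$ sharing one vertex of their parts of size $s$. The order is then $p^{1-s}n$, while the bound of \cite{MMTZ} has order $p^{2-2s}n$.

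Section \ref{sc:prelim} collects our tools, and Theorem \ref{th:const} is proved in Section \ref{sc:templates}. The two halves of Theorem \ref{th:main} are proved in Sections \ref{sc:upper} and \ref{sc:lower}. Section \ref{sc:general} contains the proof of Theorem \ref{th:general}.

\section{Notation and preliminaries}\label{sc:prelim}

For a graph $H$ and a set $A$ of vertices, $H[A]$ is the subgraph induced on $A$, and $N_H(A)$ is the set of vertices adjacent to all vertices of $A$. The neighborhood and the degree of a vertex $v$ are $N_H(v)$ and $d_H(v)$. Logarithms are natural, and $0^0=1$. Until the end of Section \ref{sc:lower}, the integers $t\ge s\ge2$ are fixed, implicit constants may depend on them, and
\[
b=1-p^{s-1},\qquad k=1+\left\lceil\frac{t}{s-1}\right\rceil,\qquad\lambda=n^{1/(300t^2)}.
\]
For $p$ as in Theorem \ref{th:main}, we have $p^{1-s}=o(\lambda)$. The following fact is immediate and will be used many times.

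\begin{observation}\label{obs}
Let $A$ be an $(s-1)$-set of vertices of a $K_{s,t}$-free graph $H$. Every vertex outside $A$ has at most $t-1$ neighbors in $N_H(A)$. In particular, $|N_H(A)\cap N_H(A')|\le t-1$ for every $(s-1)$-set $A'\ne A$.
\end{observation}

We need a weighted form of the counting argument of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}.

\begin{lemma}\label{lm:kst}
Let $h\ge2$, and let $\Lambda$ be a bipartite graph with parts $X$ and $Y$ in which any $h$ distinct vertices of $X$ have at most $g$ common neighbors. Give each vertex $v$ a weight $w_v\in[0,\omega]$ so that each part has total weight at most $W$. Then
\[
\sum_{uv\in E(\Lambda)}w_uw_v\le\left(\left(g+\binom h2\right)\omega W^{2h-1}\right)^{1/h}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, the $h$th power of the left side is at most
\[
W^{h-1}\sum_{v\in Y}w_v\Bigg(\sum_{u\in N_\Lambda(v)}w_u\Bigg)^h
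=W^{h-1}\sum_{u_1,\ldots,u_h\in X}w_{u_1}\cdots w_{u_h}\sum_{v\in N_\Lambda(\{u_1,\ldots,u_h\})}w_v.
\]
The tuples with distinct entries contribute at most $W^h\cdot g\omega$ to the double sum on the right. The others contribute at most $\binom h2\omega W^{h-1}\cdot W$.
\end{proof}

Given $F$ and an $F$-free graph $H$, call a pair $uv$ of distinct vertices \emph{closed} if $uv\notin E(H)$ and $H+uv$ contains $F$. This notion does not refer to a host graph.

\begin{lemma}\label{lm:random}
Let $F$ be a fixed graph and let $p$ be as in Theorem \ref{th:main}. Then \textsl{whp} $G\sim\Gnp$ has the following properties.
\begin{itemize}
\item[\rm(a)] In every $F$-saturated subgraph of $G$ with at most $\lambda n$ edges, all but at most $n^{3/2}$ pairs of vertices are closed.
\item[\rm(b)] Every family $\{A_i\mid i\in J\}$ of at most $\sqrt n$ vertex sets of size $s-1$ satisfies
\[
\Big|\bigcup_{i\in J}N_G(A_i)\Big|\le\big(1+n^{-1/6}\big)\pi_p(J)\,n.
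\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix an $F$-free graph $H$ on $V(G)$ with at most $\lambda n$ edges in which more than $n^{3/2}$ pairs are not closed. If $H$ is $F$-saturated in $G$, then each of these pairs is an edge of $H$ or a non-edge of $G$. This has probability at most $\exp(-p(n^{3/2}-\lambda n))$. There are at most $n^{2\lambda n}$ choices of $H$, so the union bound applies.

(b) Let $J\ne\varnothing$ and $\pi=\pi_p(J)\ge p^{s-1}\ge1/\lambda$. The union of the sets $A_i$ has at most $s\sqrt n\le n^{5/6}\pi/2$ vertices. The other vertices belong to $\bigcup_iN_G(A_i)$ independently, each with probability $\pi$. By the Chernoff bound \cite[Theorem 2.1]{JLR}, more than $(1+n^{-1/6}/2)\pi n$ of them do so with probability $\exp(-\Omega(n^{2/3}/\lambda))$. The number of families is $\exp(O(\sqrt n\log n))$.
\end{proof}

\section{The optimization problem}\label{sc:templates}

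In this section, we study templates and prove Theorem \ref{th:const}. After discarding sets of weight zero and reordering, we may assume that $x_1\ge x_2\ge\cdots$. Put $\tau_j=\sum_{i>j}x_i$ for $j\ge0$. Harris's inequality \cite{Har} says that decreasing events are positively correlated, so $\pi_p(J)\le1-b^{|J|}$. Hence, by \eqref{eq:hall},
\begin{equation}\label{eq:tail}
\tau_j\ge b^j-\eta(T)\qquad\text{for all }j\ge0.
\end{equation}
For every index $j$ of $T$, let $\sigma_j=\sum_{i<i'\le j}\min\{d_{ii'},d_{i'i}\}$, and let $\sigma_0=0$. We call a sequence $0=\alpha_1\le\alpha_2\le\cdots$ \emph{admissible} if $\sigma_j\ge\alpha_1+\cdots+\alpha_j$ for every template and each of its indices $j$.

\begin{lemma}\label{lm:abel}
If $(\alpha_j)$ is admissible, then every template satisfies $\Phi(T)\ge\sum_j\alpha_jx_j$, and
\[
\varphi(p)\ge\sum_{j\ge1}(\alpha_{j+1}-\alpha_j)b^j=(1-b)\sum_{j\ge1}\alpha_jb^{j-1}.
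\]
\end{lemma}

\begin{proof}
As the weights are nonincreasing, partial summation gives
$\Phi(T)\ge\sum_{j\le m}(\sigma_j-\sigma_{j-1})x_j\ge\sum_{j\le m}\alpha_jx_j$
for every index $m$. The second assertion follows from \eqref{eq:tail}, since $\sum_j\alpha_jx_j=\sum_{j\ge1}(\alpha_{j+1}-\alpha_j)\tau_j$.
\end{proof}

\begin{lemma}\label{lm:turan}
The sequence $\alpha_j=(t-s)(j-1)+\lfloor(j-1)/k\rfloor$ is admissible. Consequently, every template satisfies
\begin{equation}\label{eq:moment}
\sum_{j\ge0}\tau_j=\sum_{j}jx_j\le k\big(\Phi(T)+1\big).
\end{equation}
\end{lemma}

\begin{proof}
Say that $A_i$ and $A_j$ are \emph{joined} if they are disjoint and $\Gamma$ contains all edges between them. We have $d_{ij}\ge t-s$, with equality only if $A_i$ and $A_j$ are joined. No $k+1$ sets are pairwise joined, for two of them would have $(k-1)(s-1)\ge t$ common neighbors, contrary to Observation \ref{obs}. By Tur\'an's theorem \cite{tur}, a $K_{k+1}$-free graph on $j$ vertices has at least $\sum_{i\le j}\lfloor(i-1)/k\rfloor$ non-edges. This proves admissibility. Now \eqref{eq:moment} follows from Lemma \ref{lm:abel} and $\alpha_j\ge j/k-1$.
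\end{proof}

The next two lemmas let us pass between finite templates and full ones. For a $p$-template $T$ with $m<\infty$ sets, define
\[
\Psi(T)=\Phi(T)+(t-1)\eta(T)\left(m+\frac{b}{1-b}\right).
\]

\begin{lemma}\label{lm:complete}
Every $p$-template $T$ with finitely many sets satisfies $\varphi(p)\le\Psi(T)$. In particular, the empty template gives $\varphi(p)\le(t-1)b/(1-b)$.
\end{lemma}

\begin{proof}
Let $\eta=\eta(T)$. Add disjoint sets $A_{m+1},A_{m+2},\ldots$ of new isolated vertices, with weights $x_{m+j}=\eta(1-b)b^{j-1}$. The total weight is now $1$. Suppose that $J$ consists of a set $J_0$ of old indices and of $\ell$ new ones. The weight of $J_0$ is at most $\pi_p(J_0)$ and also at most $1-\eta$, so
\[
\sum_{i\in J}x_i\le b^\ell\pi_p(J_0)+(1-b^\ell)(1-\eta)+\eta(1-b^\ell)=1-b^\ell\big(1-\pi_p(J_0)\big)=\pi_p(J).
\]
Thus we have a full $p$-template. Its cost is at most $\Phi(T)+(t-1)\sum_{j\ge1}(m+j-1)x_{m+j}=\Psi(T)$.
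\end{proof}

Let $T_m$ be the template formed by the first $m$ sets of $T$ (all of them if there are fewer), their weights, and the subgraph of $\Gamma$ induced on their union.

\begin{lemma}\label{lm:truncate}
For every $p$-template $T$ of finite cost and every integer $M\ge2$, there is $m<M$ such that
\[
\Psi(T_m)\le\Phi(T)+\frac{t-1}{p^{s-1}}\left(M\eta(T)+\frac{k(\Phi(T)+1)}{\log M}\right).
\]
\end{lemma}

\begin{proof}
Since $\sum_{m=0}^{M-1}1/(m+1)\ge\log M$, inequality \eqref{eq:moment} provides $m<M$ with $(m+1)\tau_m\le k(\Phi(T)+1)/\log M$. It remains to note that $\Phi(T_m)\le\Phi(T)$, $\eta(T_m)=\eta(T)+\tau_m$, and $m+b/(1-b)\le(m+1)p^{1-s}$.
\end{proof}

\begin{remark}\label{rem:compute}
By the last two lemmas, the minimum of $\Psi$ over $p$-templates with fewer than $M$ sets lies between $\varphi(p)$ and $\varphi(p)+kt^2p^{2-2s}/\log M$. Up to isomorphism, there are finitely many choices for the sets, for the graph on their union, and for the term selected in each minimum in $\Phi$. Each choice leaves a linear program in the weights.
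\end{remark}

We now show that a small deficiency cannot lower the cost by much.

\begin{lemma}\label{lm:robust}
Let $p=p(n)\to p_0$, and let $T=T(n)$ be $p$-templates with $\eta(T)\to0$.
\begin{itemize}
\item[\rm(a)] If $p_0>0$ and $p'=p'(n)\to p_0$, then $\Phi(T)\ge\varphi(p')-o(1)$.
\item[\rm(b)] If $p_0=0$, then $\Phi(T)\ge(1-o(1))(t-1)p^{1-s}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $\Phi(T)\le\varphi(p')=O(1)$. If $p'\ge p$, then $\pi_{p'}(J)\ge\pi_p(J)$. If $p'<p$, then $\pi_{p'}(J)\ge(p'/p)^{s-1}\pi_p(J)$, as one sees by keeping each element of a $p$-random set with probability $p'/p$. So multiplying all weights by $\min\{1,(p'/p)^{s-1}\}$ gives a $p'$-template with deficiency $o(1)$ and cost at most $\Phi(T)$. Apply Lemmas \ref{lm:truncate} and \ref{lm:complete} to it, with $M\to\infty$ sufficiently slowly.

(b) Put $\rho=p^{s-1}$ and $\varepsilon=p^{1/4}$. We may assume that $\Phi(T)\le t/\rho$. Let $m$ be the number of weights that are at least $\varepsilon\rho$. For $j\ge m$ we have $\tau_j\ge\max\{0,\tau_m-(j-m)\varepsilon\rho\}$, and so $\sum_j\tau_j\ge\tau_m^2/(2\varepsilon\rho)$. By \eqref{eq:moment}, $\tau_m=O(\sqrt\varepsilon)$. Hence $\eta(T_m)=o(1)$. Applying \eqref{eq:tail} to $T_m$, we get for every fixed $L>0$ that
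\[
\sum_{i<j\le m}x_j\ge\sum_{1\le i\le L/\rho}\big(b^i-\eta(T_m)\big)=\frac{1-e^{-L}-o(1)}{\rho},
\]
where the first sum runs over pairs $(i,j)$. As $L$ is arbitrary, this sum is at least $(1-o(1))/\rho$. Since $x_j\le x_ix_j/(\varepsilon\rho)$ for $i\le m$, it follows that
\begin{align*}
\Phi(T)&\ge\sum_{i<j\le m}\big(t-1-|A_i\cap N_\Gamma(A_j)|-|A_j\cap N_\Gamma(A_i)|\big)x_j\\
&\ge\frac{t-1-o(1)}{\rho}-\frac{1}{\varepsilon\rho}\sum_{i,j\le m}|A_i\cap N_\Gamma(A_j)|\,x_ix_j.
\end{align*}
For $v\in A_1\cup\cdots\cup A_m$, let $y_v$ be the sum of the $x_i$ with $i\le m$ and $v\in A_i$. Then $y_v\le p$ by \eqref{eq:hall}, and $\sum_vy_v\le s-1$. The last sum in the display equals the sum of $x_jy_v$ over all pairs with $j\le m$ and $v\in N_\Gamma(A_j)$. By Observation \ref{obs}, Lemma \ref{lm:kst} applies with $h=2$, $g=t-1$, $\omega=p$, and $W=s-1$. So this sum is $O(\sqrt p)=o(\varepsilon)$, as required.
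\end{proof}

\begin{proof}[Proof of Theorem \ref{th:const}]
Apply Lemma \ref{lm:robust}(a) to nearly optimal full templates, once with $p'=p_0$ and once with $p=p_0$. This shows that $\varphi$ is continuous at every $p_0>0$. Part (ii) follows from Lemmas \ref{lm:complete} and \ref{lm:robust}(b).

For the upper bounds in the remaining parts, we take disjoint sets $A_j$ with weights $x_j=(1-b)b^{j-1}$. Then $\pi_p(J)=1-b^{|J|}$, so every $K_{s,t}$-free graph $\Gamma$ on their union gives a full template.

(i) Lemmas \ref{lm:abel} and \ref{lm:turan} give $\varphi(p)\ge(t-s)b/(1-b)+b^k/(1-b^k)$. For the upper bound, split the indices into blocks of $k$ consecutive integers, and join $A_i$ and $A_j$ completely if $i\ne j$ lie in the same block. Any $s$ vertices meet two of the sets, so they have at most $(k-2)(s-1)<t$ common neighbors. Thus $\Gamma$ is $K_{s,t}$-free, and the cost is
\[
\sum_{j\ge1}\left((t-s)(j-1)+k(s-1)\left\lfloor\frac{j-1}{k}\right\rfloor\right)x_j=(t-s)\frac{b}{1-b}+k(s-1)\frac{b^k}{1-b^k}.
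\]

(iii) For $s=2$ we may write $A_j=\{j\}$, and then $\sigma_j=(t-1)\binom j2-|E(\Gamma[\{1,\ldots,j\}])|$. Counting paths of length two shows that the minimum degree $\delta$ of a $K_{2,t}$-free graph on $i$ vertices satisfies
\begin{equation}\label{eq:mindeg}
\delta(\delta-1)\le(t-1)(i-1).
\end{equation}
Hence $\delta\le\min\{i-1,\sqrt{t(i-1)}\}$. By deleting vertices of minimum degree one at a time, we see that the nondecreasing sequence $\alpha_j=\max\{0,(t-1)(j-1)-\sqrt{t(j-1)}\}$ is admissible. Lemma \ref{lm:abel} and Jensen's inequality now give $\varphi(p)\ge(t-1)b/p-\sqrt{t/p}$.

On the other hand, the weights $x_j=pb^{j-1}$ have cost
\begin{equation}\label{eq:s2}
(t-1)\frac bp-\sum_{ij\in E(\Gamma),\ i<j}pb^{j-1}.
\end{equation}
There is a $C_4$-free graph on $\{1,\ldots,\lfloor1/p\rfloor\}$ with $\Omega(p^{-3/2})$ edges \cite{ERS}. Each of its edges contributes at least $p/e$ to the sum in \eqref{eq:s2}, and (iii) follows.

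(iv) For $j=1,\ldots,12$, the largest number of edges in a $C_4$-free graph on $j$ vertices is
\[
0,\ 1,\ 3,\ 4,\ 6,\ 7,\ 9,\ 11,\ 13,\ 16,\ 18,\ 21,
\]
respectively \cite{CFS}. For $j\ge13$, such a graph has a vertex of degree at most $j-9$ by \eqref{eq:mindeg}. Hence the sequence $0,0,0,2,2,4,4,5,6,6,8,8,8,\ldots$, constant from its eleventh term on, is admissible. By Lemma \ref{lm:abel},
\[
\varphi(1/2)\ge\frac2{2^3}+\frac2{2^5}+\frac1{2^7}+\frac1{2^8}+\frac2{2^{10}}=\frac{167}{512}>0.3261.
\]
Now let $\Gamma$ be the graph in which the smaller neighbors of the vertices $2,3,\ldots,14$ are
\begin{gather*}
\{1\},\ \{1,2\},\ \{1\},\ \{1,4\},\ \{2\},\ \{4,6\},\ \{6,7\},\ \{3,8\},\\
\{5,8,9\},\ \{2,6\},\ \{5,10,11\},\ \{3,7,12\},\ \{4,9,11\},
\end{gather*}
respectively, and all later vertices are isolated. No two vertices have two common neighbors, and \eqref{eq:s2} equals $5355/16384<0.3269$.
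\end{proof}

\section{Upper bound for $\boldsymbol{K_{s,t}}$}\label{sc:upper}

In this section, we turn a template into a saturated subgraph. Attaching every vertex to the first suitable set in a list of disjoint $(s-1)$-sets is the construction of \cite{DHZ,MMTZ}, which adapts that of K\'aszonyi and Tuza \cite{KT}. For $C_4$, edges between these sets were used in \cite{DSZ}. We first distribute the vertices according to the template, and we use the earlier construction for the vertices that are left.

\begin{theorem}\label{th:upper}
Let $p$ be as in Theorem \ref{th:main}. Suppose that either $T$ is the empty template, or $p\to p_0>0$ and $T$ is a fixed $p_0$-template with a finite graph $\Gamma$. If $T$ has $m$ sets, then \textsl{whp}
\[
\sat\big(\Gnp,K_{s,t}\big)\le\left(\frac{2s+t-3}{2}+\Phi(T)+(t-1)\eta(T)\left(m+\frac b{1-b}\right)+o(1)\right)n.
\]
\end{theorem}

\begin{proof}
Let $G\sim\Gnp$, $V=V(G)$, and $\ell=\lceil2p^{1-s}\log n\rceil$. Fix a set $U_0$ of $\lfloor n^{1/3}\rfloor$ vertices and $(s-1)$-sets $A_{m+1},\ldots,A_{m+\ell}$, all pairwise disjoint. Their union $U$ has size $O(n^{1/3})$.

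If $T$ is nonempty, expose $G[U_0]$. \textsl{Whp} it contains a clique of order $|V(\Gamma)|$, so we may regard $\Gamma$ as a subgraph of $G[U_0]$. Next, expose the edges between $V(\Gamma)$ and $V\setminus U$. For a suitable $\xi=o(1)$, \textsl{whp}
\[
\Big|\bigcup_{i\in J}N_G(A_i)\setminus U\Big|\ge(1-\xi)\pi_{p_0}(J)\,n\ge(1-\xi)n\sum_{i\in J}x_i
\]
for all $J\subseteq\{1,\ldots,m\}$. By Hall's theorem, there are disjoint sets $V_i\subseteq N_G(A_i)\setminus U$ with $|V_i|=\lfloor(1-\xi)x_in\rfloor$ for $i=1,\ldots,m$.

Let $R=V\setminus(U\cup V_1\cup\cdots\cup V_m)$, and expose the remaining edges. For $v\in R$, let $j(v)$ be the least $j\ge1$ with $v\in N_G(A_{m+j})$, and put $v$ into the class $V_{m+j(v)}$. Since $nb^\ell\le1/n$, \textsl{whp} $j(v)$ exists for all $v\in R$. The numbers $j(v)-1$ are independent geometric variables, truncated at $\ell$. Before truncation, they have mean $b/(1-b)$ and variance at most $\lambda^2$. By Chebyshev's inequality, \textsl{whp}
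\begin{equation}\label{eq:rest}
\sum_{v\in R}\big(m+j(v)-1\big)\le\left(\eta(T)\left(m+\frac b{1-b}\right)+o(1)\right)n.
\end{equation}

Let $H_0$ consist of $\Gamma$ and of all edges between $A_i$ and $V_i$ for $i=1,\ldots,m+\ell$. The vertices outside $U$ have degree $s-1$ in $H_0$, so they lie in no copy of $K_{s,t}$. Hence $H_0$ is $K_{s,t}$-free. Extend $H_0$ in any way to a $K_{s,t}$-saturated subgraph $H$ of $G$.

By Observation \ref{obs}, every vertex outside $A_j$ has at most $t-1$ neighbors in $N_H(A_j)\supseteq V_j$. If $i,j\le m$ and $v\in V_i$, then $|A_i\cap N_\Gamma(A_j)|$ of these neighbors of $v$ lie in $A_i$, so at most $d_{ij}$ lie in $V_j$. Therefore $H$ has
\begin{itemize}
\item at most $|U|^2+(s-1)n+(t-1)(m+\ell)|U|=(s-1+o(1))n$ edges meeting $U$;
\item at most $(t-1)n/2$ edges inside the classes;
\item at most $\min\{d_{ij}x_i,d_{ji}x_j\}\,n$ edges between $V_i$ and $V_j$, for $i<j\le m$;
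\item at most $(t-1)(m+j(v)-1)$ edges from a vertex $v\in R$ to the classes preceding its own.
\end{itemize}
Adding these bounds and using \eqref{eq:rest} completes the proof.
\end{proof}

\section{Lower bound for $\boldsymbol{K_{s,t}}$}\label{sc:lower}

In this section, we extract a template from a saturated subgraph. As in \cite{MMTZ}, we classify the closed pairs by an $(s-1)$-set responsible for them. We do so at two scales. The first gives a short list of classes that contain almost all vertices. The second gives an error small enough to determine the number of edges between every two of these classes.

\begin{theorem}\label{th:lower}
Let $p$ be as in Theorem \ref{th:main}. There is a function $\xi(n)=o(1)$ such that \textsl{whp} some $p$-template $T$ with $\eta(T)\le\xi$ satisfies
\[
\sat\big(\Gnp,K_{s,t}\big)\ge\left(\frac{2s+t-3}{2}+\Phi(T)-\xi\right)n.
\]
\end{theorem}

\begin{proof}
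Let $G\sim\Gnp$, and let $H$ be a $K_{s,t}$-saturated subgraph of $G$ with the fewest edges. By Theorem \ref{th:upper} for the empty template, we may assume that $|E(H)|\le\lambda n$. We also assume the conclusions of Lemma \ref{lm:random}. The rest of the proof is deterministic. We write $N$ for $N_H$.

Let $A$ be a set of $s-1$ vertices. We say that $A$ \emph{covers} a pair of vertices if one of them lies in $N(A)$ and the other has at least $t-1$ neighbors in $N(A)$. We call $A$ \emph{$D$-heavy} if $|N(A)|\ge n/D^{3t}$.

\begin{claim}\label{cl:heavy}
Let $1\le D\le\lambda^{40t}$. There are at most $2D^{3t}$ $D$-heavy sets, and all but $O(\lambda n^2/D)$ pairs of vertices are covered by one of them.
\end{claim}

\begin{proof}
Note that $D^{3t}\le n^{2/5}$. By Observation \ref{obs}, the common neighborhoods of $\lceil2D^{3t}\rceil$ distinct $D$-heavy sets would have a union of size at least $2n-O(n^{4/5})>n$. This proves the first assertion.

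At most $n^{3/2}\le n^2/D$ pairs are not closed, and at most $2\lambda n^2/D$ pairs contain a vertex of degree larger than $D$. Consider any other pair that is not covered by a $D$-heavy set. Since it is closed, its vertices can be named $u$ and $v$ so that there are sets $A\subseteq N(v)$ and $B\subseteq N(u)$ with
\[
|A|=s-1,\qquad|B|=t-1,\qquad B\subseteq N(A).
\]
The set $A$ covers $uv$, so $|N(A)|<n/D^{3t}$. We also have $|N(B)|<n/D^{3t}$. Indeed, if $t=s$, then $B$ covers $uv$ as well, and if $t>s$, then $|B|\ge s$ and so $|N(B)|\le t-1$.

Let $X$ and $Y$ be disjoint copies of the families of $(s-1)$-sets and of $(t-1)$-sets with fewer than $n/D^{3t}$ common neighbors. Define a bipartite graph $\Lambda$ by joining $A\in X$ to $B\in Y$ if $B\subseteq N(A)$. By Observation \ref{obs}, two members of $X$ have at most one common neighbor in $\Lambda$. Let the weight $w_C$ of a set $C$ be the number of vertices in $N(C)$ of degree at most $D$. Every weight is at most $n/D^{3t}$, and each part has total weight at most $nD^{t-1}$. By Lemma \ref{lm:kst}, the number of pairs under consideration is at most
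\[
\sum_{AB\in E(\Lambda)}w_Aw_B\le\left(\frac{2n}{D^{3t}}\big(nD^{t-1}\big)^3\right)^{1/2}=O\left(\frac{n^2}{D}\right).\qedhere
\]
\end{proof}

Put $D_1=\lambda^3$ and $D_2=\lambda^{40t}$. Let $A_1,\ldots,A_m$ be the $D_1$-heavy sets, so that $m\le2\lambda^{9t}\le\sqrt n$. They are also $D_2$-heavy. Let $S$ consist of the vertices that belong to a $D_2$-heavy set and of those that lie in $N(A)\cap N(A')$ for two distinct $D_2$-heavy sets $A$ and $A'$. By Claim \ref{cl:heavy} and Observation \ref{obs}, $|S|=O(n^{4/5})$. The sets $V_i=N(A_i)\setminus S$ are pairwise disjoint.

A pair of vertices outside $\bigcup_iN(A_i)$ is not covered by a $D_1$-heavy set. By Claim \ref{cl:heavy}, there are $O(n^2/\lambda^2)$ such pairs, and hence $O(n/\lambda)$ such vertices. Therefore,
\begin{equation}\label{eq:cover}
\sum_{i=1}^m|V_i|=\big(1-o(1)\big)n.
\end{equation}
Let $\Gamma=H[S]$ and $x_i=|V_i|/((1+n^{-1/6})n)$. By Lemma \ref{lm:random}(b), the graph $\Gamma$, the sets $A_i$, and the weights $x_i$ form a $p$-template $T$. By \eqref{eq:cover}, $\eta(T)=o(1)$. We have $d_{ij}=t-1-|A_i\cap N(A_j)|$, and this formula gives $d_{ii}=t-1$. For $i,j\le m$, let $e_{ij}=e_{ji}$ be the number of ordered pairs $(u,v)\in V_i\times V_j$ with $uv\in E(H)$.

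\begin{claim}\label{cl:pairs}
For all $i,j\le m$, possibly equal, $e_{ij}\ge\min\{d_{ij}|V_i|,d_{ji}|V_j|\}-O(n/\lambda^{19t})$.
\end{claim}

\begin{proof}
Let $X_{ij}$ be the set of vertices of $V_i$ with fewer than $t-1$ neighbors in $N(A_j)$. Take distinct vertices $u\in X_{ij}$ and $v\in X_{ji}$. Since $u,v\notin S$, the only $D_2$-heavy set $A$ with $u\in N(A)$ is $A_i$, and the only one with $v\in N(A)$ is $A_j$. Thus no $D_2$-heavy set covers $uv$. By Claim \ref{cl:heavy},
\[
\min\{|X_{ij}|,|X_{ji}|\}=O\big(n\sqrt{\lambda/D_2}\big)=O(n/\lambda^{19t}).
\]
By symmetry, we may assume that this bound holds for $X_{ij}$. Every vertex of $V_i\setminus X_{ij}$ has at least $d_{ij}$ neighbors in $N(A_j)\setminus A_i$, which is a subset of $V_j\cup(S\setminus A_i)$. By Observation \ref{obs}, at most $(t-1)|S|$ edges join $S\setminus A_i$ to $V_i$. Hence
\[
e_{ij}\ge d_{ij}\big(|V_i|-|X_{ij}|\big)-(t-1)|S|\ge d_{ij}|V_i|-O(n/\lambda^{19t}).\qedhere
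\]
\end{proof}

We now count the edges between $A_i$ and $V_i$, the edges inside the classes, and the edges between the classes. The errors in Claim \ref{cl:pairs} add up to $O(m^2n/\lambda^{19t})=o(n)$. Using \eqref{eq:cover} and $|V_i|\ge x_in$, we obtain
\begin{align*}
|E(H)|&\ge(s-1)\sum_i|V_i|+\frac12\sum_ie_{ii}+\sum_{i<j}e_{ij}\\
&\ge\left(s-1+\frac{t-1}{2}+\Phi(T)-o(1)\right)n,
\end{align*}
where the term $o(1)$ depends only on $n$, $s$, and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Every subsequence of $p(n)$ has a convergent subsequence, so we may assume that $p\to p_0\in[0,1]$.

Suppose that $p_0>0$, and fix $\varepsilon>0$. Lemma \ref{lm:truncate}, applied to a nearly optimal full $p_0$-template, gives a $p_0$-template $T$ with a finite graph and $\Psi(T)\le\varphi(p_0)+\varepsilon$. By Theorem \ref{th:upper}, \textsl{whp} $\sat(\Gnp,K_{s,t})\le(c_{s,t}(p_0)+2\varepsilon)n$. By Theorem \ref{th:lower} and Lemma \ref{lm:robust}(a), \textsl{whp} $\sat(\Gnp,K_{s,t})\ge(c_{s,t}(p_0)-\varepsilon)n$. The assertion follows, since $c_{s,t}$ is continuous.

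If $p_0=0$, use Theorem \ref{th:upper} with the empty template, and Theorem \ref{th:lower} with Lemma \ref{lm:robust}(b). They show that \textsl{whp} $\sat(\Gnp,K_{s,t})=(1+o(1))(t-1)p^{1-s}n$, and Theorem \ref{th:const}(ii) completes the proof.
\end{proof}

\section{Bounds for general bipartite graphs}\label{sc:general}

In this section, we prove Theorem \ref{th:general}. Here $p\in(0,1)$ is constant, $G\sim\Gnp$, and $h=|V(F)|$. For the upper bound, we modify the construction of \cite{DHZ,MMTZ} so that a vertex is required to be adjacent to only $r$ of the $a-1$ vertices that define its class. Disconnected graphs are handled as in \cite{MMTZ}.

\begin{proof}[Proof of Theorem \ref{th:general}(i)]
Call a component of $F$ \emph{large} if $|P_i|=a$, and let $q$ be the number of large components. Put $\ell=\lceil2p^{-r}\log n\rceil$ and fix a set $U$ of $\lfloor n^{1/3}\rfloor$ vertices. \textsl{Whp} $G[U]$ contains $q-1$ copies of $K_{a+1,h+1}$ and $\ell$ copies of $K_{a-1,h+1}$, all vertex-disjoint. Denote the parts of the latter by $Y_j$ and $Z_j$, where $|Y_j|=a-1$, and choose an $r$-set $X_j\subseteq Y_j$ for each $j$.

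Now expose the other edges. For $v\notin U$, let $j(v)$ be the least $j$ with $v\in N_G(X_j)$. \textsl{Whp} it exists for all $v$. Put $V_j=\{v\notin U\mid j(v)=j\}$. Let $H_0$ consist of the chosen complete bipartite graphs and of all edges of $G$ between $Y_j$ and $V_j$, for $j=1,\ldots,\ell$. The component of $H_0$ containing $Y_j$ is bipartite with a part of size $a-1$, so it contains no large component of $F$. As $2a>a+1$, a copy of $K_{a+1,h+1}$ does not contain two disjoint large components. Hence $H_0$ is $F$-free. Extend it to an $F$-saturated subgraph $H$ of $G$.

We claim that every vertex $z\notin Y_j$ has at most $d-1$ neighbors in $V_j$ in $H$. Otherwise, map $u$ to $z$ and $N_F(u)$ to $d$ such neighbors. Map the vertices at distance two from $u$ to $X_j$, the rest of $P_i$ to $Y_j\setminus X_j$, and the rest of $Q_i$ into $Z_j\setminus\{z\}$. This embeds the component of $u$. The other large components embed in the copies of $K_{a+1,h+1}$, and the remaining ones in other copies of $K_{a-1,h+1}$, in both cases avoiding $z$. So $H$ contains $F$, a contradiction.

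It follows that
\[
|E(H)|\le|U|^2+(d-1)\ell|U|+\sum_{v\notin U}\left(|N_G(v)\cap Y_{j(v)}|+(d-1)\left(j(v)-\frac12\right)\right).
\]
The first two terms are $o(n)$, and the summands are independent. Up to truncation, $j(v)$ is geometric with mean $p^{-r}$, and $|N_G(v)\cap Y_{j(v)}|$ has mean $r+(a-1-r)p$. Chebyshev's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}(ii)]
Let $H$ be an $F$-saturated subgraph of $G$. Then $H$ is $K_{h,h}$-free, and we may assume that $|E(H)|\le p^{1-s}n$. By Lemma \ref{lm:random} and the Chernoff bound, we may also assume that all but $n^{3/2}$ pairs are closed, that $|N_G(A)|\le2p^{s-1}n$ for every $(s-1)$-set $A$, and that $G$ has maximum degree at most $2pn$. For every closed pair $uv$, there are $(s-1)$-sets $A\subseteq N_H(v)$ and $B\subseteq N_H(u)$ with $B\subseteq N_H(A)$. In particular, $H$ has $o(n)$ isolated vertices, and so $|E(H)|\ge n/3$. It therefore suffices to treat $p$ smaller than a constant depending on $F$.

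Let $Z$ be the set of vertices with $d_H(v)\ge n/\log n$. Let $Z'$ be obtained from $Z$ by adding all vertices with at least $h$ neighbors in $Z$, and let $Z''$ be the set of vertices with at least $h$ neighbors in $Z'$, all in $H$. We have $|Z|=O(\log n)$. As $H$ is $K_{h,h}$-free, $|Z'|$ and $|Z''|$ are bounded by a power of $\log n$. Up to exchanging $u$ and $v$, every closed pair is of one of the following three types.

\emph{Neither $A$ nor $B$ is contained in $Z$.} The number of such pairs is at most the sum of $d_H(y)d_H(z)$ over ordered pairs of adjacent vertices $y,z\notin Z$. This is $o(n^2)$ by Lemma \ref{lm:kst} with $g=h-1$, $\omega=n/\log n$, and $W=2|E(H)|$.

\emph{$A\subseteq Z$ and $B\subseteq Z'$.} Give each $z\in Z'$ the weight $|N_H(z)\setminus Z''|$. By Lemma \ref{lm:kst} with $g=h-1$, $\omega=2pn$, and $W=hn$, the number of such pairs is at most $|Z''|n+Cp^{1/h}n^2$, where $C$ depends only on $h$. This is at most $n^2/4$ when $p$ is small.

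\emph{$A\subseteq Z$ and some $z\in B$ lies outside $Z'$.} There are at most $2|E(H)|$ choices for $(u,z)$, then at most $2^h$ choices for $A\subseteq N_H(z)\cap Z$, and then at most $2p^{s-1}n$ choices for $v$.

Since there are $(1/2-o(1))n^2$ closed pairs, we conclude that $2^{h+2}p^{s-1}n|E(H)|\ge(1/4-o(1))n^2$, and the result follows.
\end{proof}

\end{document}
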